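\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\eu}{\mathrm{e}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Ael}{\mathcal{A}^{\mathrm{el}}}
\newcommand{\Hel}{H_{\mathrm{el}}}
\newcommand{\Hm}{\mathcal{H}}
\newcommand{\Hc}{\mathcal{H}^{\mathrm{c}}}
\newcommand{\I}{\mathcal{I}}
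\newcommand{\J}{\mathcal{J}}
\newcommand{\PO}{\mathcal{P}}
\newcommand{\Sg}{\mathcal{S}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\ba}{\boldsymbol{\alpha}}
\newcommand{\loc}{\mathrm{loc}}

\title[The Born--Oppenheimer approximation in extended systems]
{The time-dependent Born--Oppenheimer approximation, uniformly in the number of nuclei}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the joint quantum dynamics of the nuclei and the electrons of an insulating solid when the mass ratio $\eps^2$ is small. The electrons are interacting lattice fermions, the nuclei are quantum particles in the continuum, and all interactions have finite range.

We justify the time-dependent Born--Oppenheimer approximation with errors that do not depend on the number of nuclei. The electronic gap is assumed only along one classical trajectory, for instance at the equilibrium configuration of a crystal. For dressed wave packets, which include those obtained from a product state by switching on the coupling smoothly, local observables are governed by an effective nuclear Hamiltonian up to any power of $\eps$. At leading order this yields Born--Oppenheimer molecular dynamics and the harmonic theory of phonons. If the gap is stable, as it is for non-interacting electrons, the classical motion is obtained for every initial state with small excess energy per unit volume.

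The proof treats the quantum fluctuations of the nuclei as a perturbation which may close the gap, and constructs a \emph{non-equilibrium almost-stationary state} (NEASS) for it.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

The purpose of this work is to derive the Born--Oppenheimer approximation for a macroscopic insulator from the Schr\"odinger equation of its nuclei and electrons. If the electron mass is $1$ and the nuclear mass is $\eps^{-2}$, then on the time scale of the nuclear motion this equation reads
\begin{equation}\label{eq:Schr}
\iu\eps\,\partial_t\Psi_t=\Big(-\frac{\eps^2}{2}\Delta_q+\Hel(q)\Big)\Psi_t .
\end{equation}
Here $\Hel(q)$ is the Hamiltonian of the electrons when the nuclei are clamped at $q$, and it includes the interaction among the nuclei. Let $E(q)$ be its lowest eigenvalue. The approximation \cite{BO} asserts that, for small $\eps$,
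\begin{enumerate}[label=(\roman*)]
\item the electrons stay in their instantaneous ground state;
\item the nuclei follow a solution of Newton's equation $\ddot Q=-\nabla E(Q)$;
\item the fluctuations around $Q$ are harmonic, with force constants given by the Hessian of $E$.
\end{enumerate}
For a fixed molecule these statements have been theorems since the work of Hagedorn \cite{Ha80}. For solids they are the starting point of lattice dynamics and of first-principles calculations of phonons \cite{BH,Baroni}. In a solid, however, the number of nuclei tends to infinity at fixed $\eps$, and this causes two difficulties.

First, the molecular theorems compare wave functions in norm, and such a comparison cannot be uniform in the size of the system. Already for $L$ independent copies of one molecule, the overlap of the exact and the approximate wave function is the $L$-th power of the overlap for one copy. Second, a nuclear wave packet has tails. In a large sample some nuclei are almost certainly far from their classical positions, so one cannot expect $\Hel(q)$ to have a gap for the configurations $q$ that typically occur.

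We therefore ask two questions.
\begin{enumerate}[label=(Q\arabic*)]
\item Do (i)--(iii), and their higher-order corrections, hold for local observables with errors independent of the number of nuclei?
\item Is it enough to assume a gap at the classical configuration $Q(t)$?
\end{enumerate}

\subsection{Two paradigms for adiabatic decoupling}

The traditional approach starts from the ground state projection of $\Hel(q)$ as a function of $q$. It corrects this projection order by order, and obtains a subspace which is almost invariant in operator norm \cite{ST,MS,PST}. This approach meets both difficulties described above.

A different point of view is taken by Marcelli, Panati and Teufel in their study of spin transport \cite{MPT}, building on \cite{Te}. They perturb a gapped Hamiltonian by a linear potential, which destroys the gap. Rather than follow a spectral projection, they conjugate the unperturbed ground state by a unitary whose generator is obtained from the inverse of the unperturbed Liouvillian. The resulting non-equilibrium almost-stationary state (NEASS) is then used only to compute expectation values.

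We apply this idea with the nuclei in the role of the perturbation. The unperturbed Hamiltonian is $\Hel(Q(t))$. The perturbation consists of the kinetic energy of the nuclear fluctuations and of their coupling to the electrons. Unlike an external field, it is made of unbounded, non-commuting dynamical variables, on which the electrons act back. We truncate these variables at a scale between $\sqrt\eps$ and $1$, and construct a NEASS for every state of the nuclei at once. This produces an effective nuclear Hamiltonian, whose first-order term vanishes because $Q$ solves Newton's equation. Thanks to this cancellation the effective dynamics propagates local moments uniformly in the volume, and these moment bounds justify the truncation.

\subsection{Main results on the motion of the nuclei}

We answer both questions affirmatively for interacting lattice electrons with finite-range couplings to the nuclei, in any dimension. All constants below are independent of the volume.

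Theorem~\ref{thm:all} concerns dressed wave packets. For every $N$, it describes all local observables up to an error $C\eps^N$ in terms of a Schr\"odinger equation for the nuclei alone. Theorem~\ref{thm:lead} extracts the leading order, which is (i)--(iii) with an error $C\sqrt\eps$. When $Q$ is an equilibrium configuration this is a derivation of the harmonic theory of phonons, and the gap is needed for the single operator $\Hel(Q)$.

The dressing changes local expectations by $O(\sqrt\eps)$. By Corollary~\ref{cor:switch} it is generated by the dynamics itself if the coupling between electrons and nuclei is switched on smoothly, so that one may then start from a product state. If the gap is stable under small perturbations, no preparation is needed for (i) and (ii). In that case Theorem~\ref{thm:stable} shows that the distance per unit volume from the Born--Oppenheimer motion at time $t$ is bounded by a constant times its initial value plus $\eps$, for every initial state.

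Our results do not cover Coulomb forces or electrons in the continuum, and they hold on bounded intervals of the nuclear time scale. We make no claim about undressed initial states when the gap is not stable.

\subsection{Further reference to the literature}

Hagedorn's theorem was extended to all orders in \cite{Ha86} and to exponential accuracy in \cite{HJ}. General nuclear states are treated in \cite{ST,MS,PST}. These works allow for more realistic electronic Hamiltonians than ours, but their constants depend on the number of nuclei. Infinitely many phonon modes appear in the adiabatic theory of the polaron \cite{LRSS}, where there is one electron.

Adiabatic theorems with volume-independent errors are due to Bachmann, De Roeck and Fraas \cite{BDF} and to Monaco and Teufel \cite{MT}. They were extended to perturbations that close the gap in \cite{Te}, and to infinite systems and weaker gap conditions in \cite{HT,BTW,HW}. In these works, as in the theory of piezoelectric currents in \cite{PSpT}, the slow variables are prescribed classical parameters. Yin and Lucas \cite{YL} prove that a gapped subspace, possibly degenerate, is robust for long times under bounded local perturbations. To our knowledge, there is no previous derivation of (i)--(iii) from \eqref{eq:Schr} which is uniform in the size of a system with a positive density of nuclei and electrons.

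Several of our tools are borrowed. The moving frame goes back to Hepp \cite{Hepp} and Hagedorn, and the quasi-local inverse of the Liouvillian to \cite{HWen,BMNS}. The recursion for the dressing, and the use of a light cone to control its remainder, follow \cite{BDF,Te}. The proof of Theorem~\ref{thm:stable} is a modulated energy argument in the sense of \cite{Bre}.

\section{Local operators and Lieb--Robinson bounds}

Let $\Lambda$ be a finite subset of $\Z^d$ or a $d$-dimensional discrete torus. We write $|x-x'|$ for the distance and $\la r\ra=1+|r|$. The set of sites within distance $r$ of $X\subset\Lambda$ is $X_r$, and $B_r(x)=\{x\}_r$.

Each site carries $\nu$ nuclear coordinates and a fixed finite number of electronic orbitals. The nuclear coordinates $q_a$ are labelled by $a\in\Lambda\times\{1,\dots,\nu\}$, and $x_a$ is the site of $a$. The Hilbert space is $L^2(\R^{\nu|\Lambda|})\otimes\mathcal F$, where $\mathcal F$ is the fermionic Fock space. Let $\Ael_X$ be the algebra of even electronic operators in $X$. Let $\A_X$ be its tensor product with the bounded operators acting on the nuclear coordinates in $X$. The algebras of disjoint sets commute. For a decomposition $G=\sum_ZG_Z$ with $G_Z\in\A_Z$ we set
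\[
\|G\|_{\loc}=\max_{x}\sum_{Z\ni x}|Z|\,\|G_Z\| .
\]

\begin{lemma}[Lieb--Robinson bounds]\label{lem:LR}
Let $A\in\A_X$.
\begin{enumerate}[label=(\roman*)]
\item Let $U(s,s')$ be the propagator of $\sum_xH_x+\sum_ZG_Z(s)$. Here $H_x$ is an even, possibly unbounded, self-adjoint operator acting at $x$. The $G_Z(s)\in\A_Z$ are self-adjoint, continuous in $s$, of norm at most $J$, and zero if $\operatorname{diam}Z>R$. Then for every $r\geq0$ there is $A^{(r)}\in\A_{X_r}$ with $\|A^{(r)}\|\le\|A\|$ and
\[
\|U(s,s')^*A\,U(s,s')-A^{(r)}\|\le C|X|\,\|A\|\,\eu^{c|s-s'|-r}.
\]
The constants $C$ and $c$ depend only on $d,R,J$. If $A$ and the Hamiltonian are purely electronic, so is $A^{(r)}$.
\item If $G$ is self-adjoint, then for every $G'$
\[
\|[G',\eu^{\iu sG}A\,\eu^{-\iu sG}]\|\le 2|X|\,\|A\|\,\|G'\|_{\loc}\,\eu^{2|s|\|G\|_{\loc}} .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is the Lieb--Robinson bound with unbounded on-site terms, $A^{(r)}$ being the evolution of $A$ generated by the terms inside $X_r$. See \cite{NRSS,NSY19}, and \cite{NSY18} for fermions. The proofs use only that disjointly supported algebras commute, so they apply unchanged to $\A_X$.

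For (ii) we may take $s\ge0$ and each $G_Z$ self-adjoint. Write $A_s=\eu^{\iu sG}A\eu^{-\iu sG}$ and $F=\sum_{Z\cap X\neq\emptyset}G_Z$. By Jacobi's identity, $f=[A_s,G'_{Z'}]$ satisfies $f'=\iu[F_s,f]-\iu[A_s,[F_s,G'_{Z'}]]$. The first term preserves the norm. Let $b(s)$ be the supremum of $(|X|\|A\|)^{-1}\sum_{Z'}\|[A_s,G'_{Z'}]\|$ over $X$ and $A\in\A_X$. We obtain $b(s)\le2\|G'\|_{\loc}+2\|G\|_{\loc}\int_0^sb$, and Gr\"onwall's lemma concludes.
\end{proof}

The localization of an electronic operator $O\in\Ael_\Lambda$ around $x$ is measured by
\[
\|O\|_{x,m}=\|O\|+\sup_{r\ge0}\,\la r\ra^m\operatorname{dist}\big(O,\Ael_{B_r(x)}\big),\qquad m\in\N .
\]

\begin{lemma}\label{lem:norms}
With constants depending only on $m$,
\begin{gather*}
\|OO'\|_{x,m}\le C\|O\|_{x,m}\|O'\|_{x,m},\qquad
\|O\|_{x,m}\le C\la x-x'\ra^m\|O\|_{x',m},\\
\|[O,O']\|_{x,m}\le C\la x-x'\ra^{-m}\|O\|_{x,2m}\|O'\|_{x',2m}.
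\end{gather*}
\end{lemma}

\begin{proof}
For the first bound, multiply the best approximants, whose norms are at most $2\|O\|$ and $2\|O'\|$. Let $D=|x-x'|$. For $r\ge2D$ we have $B_{r/2}(x')\subset B_r(x)$, which gives the second bound. For the third, normalize the two norms on the right to one. Approximating $O$ and $O'$ in disjoint balls gives $\|[O,O']\|\le C\la D\ra^{-2m}$, which suffices for $r<2D$. For $r\ge2D$, the distance of $[O,O']$ from $\Ael_{B_r(x)}$ is at most $C\la r\ra^{-2m}\le C\la r\ra^{-m}\la D\ra^{-m}$.
\end{proof}

\section{The model with clamped nuclei}

We allow for an explicit dependence on $t\in[0,T]$ in \eqref{eq:Schr}, and take
\[
\Hel(t,q)=\sum_{Z\subset\Lambda}\Phi_Z(t,q_Z)+\sum_{x\in\Lambda}V_x(q_x),
\]
where $q_Z$ collects the coordinates in $Z$. Unequal nuclear masses can be absorbed by rescaling $q$, and a chemical potential is included in $\Hel$. The lowest eigenvalue of $\Hel(t,q)$ is $E(t,q)$, and $\partial_a=\partial/\partial q_a$.

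\begin{assumption}\label{ass}
The following hold with bounds independent of $\Lambda$ and of the sites involved.
\begin{enumerate}[label=$(\mathrm H_{\arabic*})$]
\item $\Phi_Z(t,q_Z)\in\Ael_Z$ is self-adjoint and vanishes if $\operatorname{diam}Z>R$. It is smooth in $(t,q_Z)$ and bounded together with all its derivatives. The operator $V_x(q_x)\in\Ael_{\{x\}}$ is self-adjoint, smooth and bounded below. Moreover $V_x(0)$, $\nabla V_x(0)$ and all derivatives of $V_x$ of order at least two are bounded.
\item $Q\colon[0,T]\to\R^{\nu|\Lambda|}$ is a $C^2$ curve with $|Q_a|+|\dot Q_a|\le C$. The lowest eigenvalue $E_0(t)$ of
\[
H_0(t):=\Hel(t,Q(t))
\]
is simple, and is separated from the rest of the spectrum by at least $g>0$. Finally,
\begin{equation}\label{eq:Newton}
\ddot Q_a(t)=-\partial_aE(t,Q(t)).
\end{equation}
\end{enumerate}\hfill$\diamond$
\end{assumption}

From now on $\eps\in(0,1]$, and constants are independent of $\Lambda$, $\eps$ and $t\in[0,T]$. Under $(\mathrm H_1)$ the Hamiltonian in \eqref{eq:Schr} is essentially self-adjoint on the Schwartz space, and its propagator preserves that space.

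Condition $(\mathrm H_1)$ covers the Holstein--Hubbard model, where $V_x$ is a harmonic potential plus a term linear in $q_x$ and in the electron density. It also covers hopping amplitudes and pair potentials that are bounded smooth functions of $q_x-q_{x'}$, so acoustic phonons are allowed. Condition $(\mathrm H_2)$ holds, for every $T$, if $\Hel$ is time-independent and $Q$ is a bounded critical point of $E$ at which $\Hel(Q)$ is gapped. It holds for every trajectory with bounded initial data if the electrons form a band insulator whose one-body Hamiltonian is changed by the nuclei by a fixed fraction of the distance from the chemical potential to the spectrum, at most. Weak electron--electron interactions can then be added, by \cite{DS}.

Let $\Pi(t)$ be the ground state projection of $H_0(t)$ and $\omega_t(O)=\operatorname{Tr}\Pi(t)O$. We set
\[
F_a(t)=\partial_a\Hel(t,Q(t)),\qquad \bar F_a=F_a-\omega_t(F_a),\qquad
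\mathsf C_{ab}(t)=\partial_a\partial_bE(t,Q(t)).
\]
Then \eqref{eq:Newton} reads $\ddot Q_a=-\omega_t(F_a)$, and $\mathsf C$ is the matrix of force constants.

Fix a real even Schwartz function $\gamma$ with $\int\gamma=1$ whose Fourier transform is supported in $(-g,g)$. Put $\beta(s)=\operatorname{sgn}(s)\int_{|s|}^\infty\gamma$. With $\tau_s(O)=\eu^{\iu sH_0(t)}O\eu^{-\iu sH_0(t)}$, define
\[
\I(O)=\int_\R\beta(s)\tau_s(O)\,\di s,\qquad \J(O)=\int_\R\gamma(s)\tau_s(O)\,\di s,\qquad K=-\I(\dot H_0).
\]

\begin{lemma}\label{lem:I}
Under Assumption~\ref{ass} the following hold.
\begin{enumerate}[label=(\roman*)]
\item $\iu[\I(O),H_0]=O-\J(O)$ and $\J(O)\Pi=\Pi\J(O)=\omega_t(O)\Pi$. Moreover $\omega_t(\I(O))=0$ and $\I(1)=0$.
\item $\dot\Pi=-\iu[K,\Pi]$, and hence $\partial_t\,\omega_t(O)=\omega_t(\dot O+\iu[K,O])$.
\item All time derivatives of $Q_a$ are bounded. For all $j,m$ there is $m'$ such that
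\[
\|\partial_t^j\I(O)\|_{x,m}+\|\partial_t^j\J(O)\|_{x,m}+|\partial_t^j\omega_t(O)|\le C\max_{i\le j}\|\partial_t^iO\|_{x,m'} .
\]
\item $\mathsf C_{ab}=\omega_t(\partial_a\partial_b\Hel)-\omega_t(\iu[\I(F_a),F_b])$, and $|\mathsf C_{ab}|\le C_m\la x_a-x_b\ra^{-m}$ for all $m$.
\end{enumerate}
\end{lemma}

The proof is in Section~\ref{sec:pI}. We fix a normalized ground state $\Omega(0)$ and define $\Omega(t)$ by $\iu\dot\Omega=K\Omega$. By (ii), $\Omega(t)$ is the ground state of $H_0(t)$.

\section{Non-equilibrium almost-stationary states}

Let $\kappa=\sqrt\eps$. We pass to the frame that moves with $Q$ by means of the unitary
\[
(\mathcal W_t\psi)(q)=\kappa^{-\nu|\Lambda|/2}\,\eu^{\iu(\sigma(t)+\dot Q\cdot(q-Q))/\eps}\,\psi\Big(\frac{q-Q}{\kappa}\Big),
\qquad \dot\sigma=\tfrac12|\dot Q|^2-E_0 .
\]
Let $y_a$ be the new coordinates and $\eta_a=-\iu\partial/\partial y_a$. Then $q_a$ becomes $Q_a+\kappa y_a$, and the momentum $p_a=-\iu\eps\partial_a$ becomes $\dot Q_a+\kappa\eta_a$. Conjugation by $\mathcal W_t$ preserves every $\A_X$. By \eqref{eq:Newton}, $\Psi_t=\mathcal W_t\psi_t$ solves \eqref{eq:Schr} if and only if
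\begin{equation}\label{eq:moving}
\iu\kappa^2\partial_t\psi_t=\Hm\psi_t,\qquad
\Hm=\frac{\kappa^2}{2}|\eta|^2+\Hel(t,Q+\kappa y)-E_0-\kappa\sum_a\omega_t(F_a)\,y_a .
\end{equation}

We write $z_\alpha$ for any of the operators $y_a,\eta_a$, and $x_\alpha$ for its site. Fix a real $\theta\in C_c^\infty(\R)$ with $\theta(s)=s$ for $|s|\le1$, and define the truncated variables
\[
\tilde z_\alpha=\kappa^{-1/2}\,\theta(\kappa^{1/2}z_\alpha),\qquad \|\kappa\tilde z_\alpha\|\le C\kappa^{1/2}.
\]
Fix an order $n\ge2$. Expanding $\Hm$ in $\kappa$ and truncating the variables, we get the bounded operator
\[
\Hc=H_0-E_0+\sum_{j=1}^n\kappa^jH_j ,
\]
where $H_1=\sum_a\tilde y_a\otimes\bar F_a$ and, for $j\ge2$,
\[
H_j=\frac1{j!}\sum_{a_1,\dots,a_j}\tilde y_{a_1}\cdots\tilde y_{a_j}\otimes\partial_{a_1}\cdots\partial_{a_j}\Hel(t,Q)+\frac{\delta_{j2}}2\sum_a\tilde\eta_a^2 .
\]

\begin{definition}[Extensive polynomials]
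The space $\PO_k$ consists of the families of operators
\[
G=\sum_{x\in\Lambda}\sum_{l=0}^k\sum_{\ba=(\alpha_1,\dots,\alpha_l)}\tilde z_{\alpha_1}\cdots\tilde z_{\alpha_l}\otimes G_x^{\ba}(t)
\]
whose coefficients $G^{\ba}_x(t)\in\Ael_\Lambda$ are independent of $\kappa$ and satisfy, for all $j$ and $m$,
\begin{equation}\label{eq:coeff}
\|\partial_t^jG_x^{\ba}\|_{x,m}\le C_{j,m}\prod_{i=1}^l\la x-x_{\alpha_i}\ra^{-m}.
\end{equation}
The maps $\I$, $\J$ and $\omega_t$ act on $G$ through its coefficients. In particular $\omega_t(G)$ is an operator on the nuclei alone.\hfill$\diamond$
\end{definition}

By Lemma~\ref{lem:I} we have $H_0,K\in\PO_0$ and $H_j\in\PO_j$.

\begin{proposition}[NEASS for quantum nuclei]\label{prop:NEASS}
Under Assumption~\ref{ass} there are self-adjoint $S_j,D_j\in\PO_j$, $1\le j\le n$, with the following properties. Let $\Sg=\sum_{j=1}^n\kappa^jS_j$ and $\U=\eu^{\iu\Sg}$.
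\begin{enumerate}[label=(\roman*)]
\item Each $D_j$ commutes with $1\otimes\Pi$, and
\begin{equation}\label{eq:normal}
\U^*\Hc\U-\iu\kappa^2\U^*\dot\U=H_0-E_0+\kappa^2K+\sum_{j=1}^n\kappa^jD_j+\U^*\mathcal R\,\U .
\end{equation}
The remainder satisfies $\|[\mathcal R,B]\|\le C\kappa^{(n+1)/2}|X|\,\|B\|$ for all $B\in\A_X$.
\item The nuclear operators $h_j=\omega_t(D_j)$ belong to $\PO_j$, and
\[
h_1=0,\qquad h_2=\frac12\sum_a\tilde\eta_a^2+\frac12\sum_{a,b}\mathsf C_{ab}\,\tilde y_a\tilde y_b .
\]
\item Suppose that on some interval $[0,t_1]$, $t_1>0$, the operator $\Hel(t,q)$ is the sum of a fixed electronic operator and a scalar function of $(t,q)$. Then $\U(0)=1$.
\end{enumerate}
\end{proposition}

The proof is deferred to Section~\ref{sec:pNEASS}. Note that no spectral information on $\Hel(t,q)$ is used for $q\neq Q(t)$.

\section{Results on the motion of the nuclei}

\subsection{Dressed wave packets}

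For a Schwartz vector $\psi$ we define the local moments
\[
\M_m(\psi)=\max_{0\le l\le m}\ \max_{\alpha_1,\dots,\alpha_l}\|z_{\alpha_1}\cdots z_{\alpha_l}\psi\| .
\]

\begin{definition}
A \emph{wave packet} is a normalized Schwartz function $\varphi$ of the nuclear coordinates such that, for every $m$, $\M_m(\varphi)$ is bounded independently of $\Lambda$ and $\eps$. Its \emph{effective evolution} $\varphi_t$ solves
\[
\iu\partial_t\varphi_t=h(t)\varphi_t,\qquad \varphi_0=\varphi,\qquad h=\sum_{j=2}^n\kappa^{j-2}h_j .
\]
The corresponding \emph{dressed wave packet} is $\tilde\psi_t=\U(t)\big(\varphi_t\otimes\Omega(t)\big)$.\hfill$\diamond$
\end{definition}

By Wick's theorem, every Gaussian pure state in which the $z_\alpha$ have bounded means and variances is a wave packet. The constants below may depend on $n$ and on the bounds for $\M_m(\varphi)$.

\begin{theorem}[Born--Oppenheimer approximation to all orders]\label{thm:all}
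Let Assumption~\ref{ass} hold, let $N\ge1$ and $n\ge4(N+d+1)$. Let $\tilde\psi_t$ be a dressed wave packet, and let $\psi_t$ be the solution of \eqref{eq:moving} with $\psi_0=\tilde\psi_0$. Then
\[
\big|\la\psi_t,A\psi_t\ra-\la\tilde\psi_t,A\tilde\psi_t\ra\big|\le C\,|X|^2\,\|A\|\,\eps^N
\]
for all $X\subset\Lambda$, $A\in\A_X$ and $t\in[0,T]$. The constant $C$ does not depend on $\Lambda$.
\end{theorem}

To state the leading order, let $\mathsf T(t)$ be the fundamental matrix of the linearized Newton equation
\begin{equation}\label{eq:lin}
\dot y_a=\eta_a,\qquad \dot\eta_a=-\sum_b\mathsf C_{ab}(t)\,y_b .
\end{equation}

\begin{theorem}[Molecular dynamics and phonons]\label{thm:lead}
In the setting of Theorem~\ref{thm:all}, let $\Psi_t=\mathcal W_t\psi_t$ be the exact solution of \eqref{eq:Schr}.
\begin{enumerate}[label=(\roman*)]
\item For all $a$, $m$ and $\rho>0$, the probability in the state $\Psi_t$ that $|q_a-Q_a(t)|>\rho\sqrt\eps$ is at most $C_m\rho^{-m}+C\eps^N$. The same holds for $|p_a-\dot Q_a(t)|$.
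\item Let $O\in\Ael_X$, and let $\xi=(\xi_\alpha)$ be real and supported in $X$. Then
\[
\Big|\la\psi_t,(\eu^{\iu\xi\cdot z}\otimes O)\psi_t\ra-\la\varphi,\eu^{\iu\xi\cdot\mathsf T(t)z}\varphi\ra\,\omega_t(O)\Big|\le C\,\|O\|\sqrt\eps ,
\]
where $C$ depends on $|X|$ and $\|\xi\|_{\ell^1}$, but not on $\Lambda$.
\end{enumerate}
\end{theorem}

The proofs are given in Sections~\ref{sec:pall} and~\ref{sec:plead}. Part (i) is the classical motion of the nuclei. Part (ii) with $\xi=0$ says that the electrons are locally in their ground state. With $O=1$ it says that the nuclear fluctuations evolve harmonically. Proposition~\ref{prop:NEASS}(iii) immediately gives the following.

\begin{corollary}[Smooth switching]\label{cor:switch}
If electrons and nuclei are initially uncoupled, in the sense of Proposition~\ref{prop:NEASS}(iii), then Theorems~\ref{thm:all} and~\ref{thm:lead} hold, for every $N$, for the product state $\psi_0=\varphi\otimes\Omega(0)$.
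\end{corollary}

\subsection{When the gap is stable}

Let $\mathfrak g$ be one of the following two real vector spaces: all self-adjoint elements of $\Ael_\Lambda$, or the operators $\di\Gamma(b)+c$ with $b$ a self-adjoint one-body operator and $c\in\R$.

\begin{assumption}\label{ass:stable}
All $\Phi_Z$ and $V_x$ take values in $\mathfrak g$. For every sequence $(C_m)$ there is $\mu_0>0$, independent of $\Lambda$ and $t$, with the following property. If $B_x\in\mathfrak g$ and $\|B_x\|_{x,m}\le C_m$ for all $x$ and $m$, then for $|\mu|\le\mu_0$ the operator $H_0(t)+\mu\sum_xB_x$ has a simple lowest eigenvalue with a gap at least $g/2$.\hfill$\diamond$
\end{assumption}

For non-interacting electrons this follows from Assumption~\ref{ass}; see Appendix~\ref{app}. For a solution $\Psi_t$ of \eqref{eq:Schr} we define the \emph{excess energy per unit volume}
\[
e(t)=\frac1{|\Lambda|}\Big\la\Psi_t,\Big(H_0(t)-E_0(t)+|q-Q(t)|^2+|p-\dot Q(t)|^2\Big)\Psi_t\Big\ra .
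\]
Each of the three terms is non-negative.

\begin{theorem}[Arbitrary initial states]\label{thm:stable}
Under Assumptions~\ref{ass} and~\ref{ass:stable}, every normalized Schwartz solution of \eqref{eq:Schr} satisfies
\[
e(t)\le C\big(e(0)+\eps\big),\qquad t\in[0,T].
\]
Moreover, if $O_x\in\mathfrak g$ and $\|O_x\|_{x,m}\le C_m$ for all $x$ and $m$, then
\[
\frac1{|\Lambda|}\sum_x\big|\la\Psi_t,O_x\Psi_t\ra-\omega_t(O_x)\big|^2\le C\big(e(0)+\eps\big).
\]
\end{theorem}

\begin{remark}
For an undressed product state $\Psi_0=\mathcal W_0(\varphi\otimes\Omega(0))$ one has $e(0)\le C\eps$. The theorem extends to mixed states by convexity. It therefore allows a small positive density of electronic excitations, as at low temperature.\hfill$\diamond$
\end{remark}

\section{Proofs}

\subsection{Inverse Liouvillian and extensive polynomials}\label{sec:pI}

\begin{proof}[Proof of Lemma~\ref{lem:I}]
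(i) We have $\beta'=\delta_0-\gamma$ as distributions and $\partial_s\tau_s(O)=\iu[H_0,\tau_s(O)]$. Integration by parts gives the first identity. In an eigenbasis of $H_0$, the map $\J$ multiplies a matrix element by the Fourier transform of $\gamma$ at the energy difference, which gives the second. The last two hold because $\beta$ is odd.

(ii) Differentiating $[H_0,\Pi]=0$ gives $[H_0,\dot\Pi]=-[\dot H_0,\Pi]$. By (i) and Jacobi's identity, $[\dot H_0,\Pi]=-[H_0,\iu[\I(\dot H_0),\Pi]]$. Hence $\dot\Pi+\iu[K,\Pi]$ commutes with $H_0$, and so with $\Pi$. It is also off-diagonal with respect to $\Pi$, and therefore vanishes.

(iii) We first show that
\begin{equation}\label{eq:tau}
\|\tau_s(O)\|_{x,m}\le C\la s\ra^m\|O\|_{x,m}.
\end{equation}
Radii $r\le4c|s|$ are covered by $\|\tau_s(O)\|=\|O\|$. For larger $r$, replace $O$ by its best approximant in $B_{r/2}(x)$ and apply Lemma~\ref{lem:LR}(i) with radius $r/2$. The additional error is at most $C\la r\ra^d\eu^{-r/4}\|O\|$.

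Next, let $G=\sum_{x'}G_{x'}$ and $m'=2\max(m,d+1)$. Lemma~\ref{lem:norms} gives
\begin{equation}\label{eq:der}
\|[G,O]\|_{x,m}\le C\max_{x'}\|G_{x'}\|_{x',m'}\,\|O\|_{x,m'}.
\end{equation}

Suppose now that the derivatives of $Q_a$ up to order $j\ge1$ are bounded, which is true for $j=1$. Then the same holds for the local terms of $H_0$. We iterate the formula
\[
\partial_t\tau_s(O)=\tau_s(\dot O)+\iu\int_0^s\tau_{s'}\big([\dot H_0,\tau_{s-s'}(O)]\big)\,\di s'
\]
and use \eqref{eq:tau}, \eqref{eq:der} and the rapid decay of $\beta$ and $\gamma$. This proves the bounds on $\I$ and $\J$ up to order $j$. In particular the local terms of $K$ have $j-1$ derivatives bounded in every norm $\|\cdot\|_{x,m}$. By (ii) and \eqref{eq:der}, the bound on $\omega_t$ holds up to order $j$. Since $\ddot Q_a=-\omega_t(F_a)$, the derivatives of $Q_a$ are bounded up to order $j+2$, and induction completes the proof.

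(iv) Label the excited states of $H_0$ by $k\geq1$. By (i),
\[
\I(O)_{k0}=\frac{\iu\,O_{k0}}{E_k-E_0},\qquad \I(O)_{0k}=\frac{-\iu\,O_{0k}}{E_k-E_0}.
\]
Hence
\[
\omega_t(\iu[\I(F_a),F_b])=2\operatorname{Re}\sum_{k\geq 1}\frac{(F_a)_{0k}(F_b)_{k0}}{E_k-E_0},
\]
and the formula for $\mathsf C_{ab}$ is second-order perturbation theory. The decay follows from (iii) and Lemma~\ref{lem:norms}.
\end{proof}

\begin{lemma}\label{lem:P}
Under Assumption~\ref{ass} the following hold.
\begin{enumerate}[label=(\roman*)]
\item $\PO_k$ is invariant under adjoints, $\partial_t$, $\I$, $\J$ and $\omega_t$. Moreover $[\PO_k,\PO_{k'}]\subset\PO_{k+k'}$.
\item Every $G\in\PO_k$ is a finite sum of terms $Y=\tilde z_{\alpha_1}\cdots\tilde z_{\alpha_l}\otimes O_Y\in\A_{Z_Y}$, with $l\le k$ and
\[
\max_x\sum_{Y\colon x\in Z_Y}|Z_Y|\,\|O_Y\|\le C .
\]
In particular $\|\kappa^kG\|_{\loc}\le C\kappa^{k/2}$.
\end{enumerate}
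\end{lemma}

\begin{proof}
(i) The invariance follows from Lemma~\ref{lem:I}(iii). For the commutator, let $\tilde z_{\ba}=\tilde z_{\alpha_1}\cdots\tilde z_{\alpha_l}$, $O=G_x^{\ba}$ and $O'=G'^{\ba'}_{x'}$. Then
\[
[\tilde z_{\ba}\otimes O,\tilde z_{\ba'}\otimes O']=\tilde z_{\ba}\tilde z_{\ba'}\otimes[O,O']+(\tilde z_{\ba}\tilde z_{\ba'}-\tilde z_{\ba'}\tilde z_{\ba})\otimes O'O .
\]
The first coefficient decays faster than any power of $|x-x'|$, by Lemma~\ref{lem:norms}. The second term is zero, and we discard it, unless $x_{\alpha_i}=x_{\alpha'_j}$ for some $i,j$. In that case $\la x-x'\ra\le\la x-x_{\alpha_i}\ra\la x'-x_{\alpha'_j}\ra$, so \eqref{eq:coeff} provides the same decay. We attach both terms to the site $x$. By Lemma~\ref{lem:norms} and $\la x-x_{\alpha'_j}\ra\le\la x-x'\ra\la x'-x_{\alpha'_j}\ra$, this costs only a power of $\la x-x'\ra$. Summing over $x'$ gives \eqref{eq:coeff}. Time derivatives are handled by Leibniz's rule.

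(ii) Write $G_x^{\ba}$ as the telescopic sum of its best approximants in the balls $B_r(x)$, $r=0,1,\dots$. The $r$-th term has norm at most $C_m\la r\ra^{-m}\prod_i\la x-x_{\alpha_i}\ra^{-m}$. Its product with $\tilde z_{\ba}$ is supported in $B_r(x)\cup\{x_{\alpha_1},\dots,x_{\alpha_l}\}$. Taking $m$ large gives the first bound. The second follows from $\|\tilde z_\alpha\|\le C\kappa^{-1/2}$.
\end{proof}

\subsection{NEASS}\label{sec:pNEASS}

\begin{proof}[Proof of Proposition~\ref{prop:NEASS}]
(i) Let $\mathcal L=-\iu[\Sg,\cdot\,]$. The left-hand side of \eqref{eq:normal} equals
\[
\eu^{\mathcal L}\Hc+\kappa^2\int_0^1\eu^{s\mathcal L}\dot\Sg\,\di s .
\]
By Taylor's formula this is
\begin{multline}\label{eq:Taylor}
\sum_{l=0}^n\Big(\frac{\mathcal L^l\Hc}{l!}+\kappa^2\frac{\mathcal L^l\dot\Sg}{(l+1)!}\Big)\\
+\int_0^1\eu^{s\mathcal L}\mathcal L^{n+1}\Big(\frac{(1-s)^n}{n!}\Hc+\kappa^2\frac{(1-s)^{n+1}}{(n+1)!}\dot\Sg\Big)\di s .
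\end{multline}
We order these terms by the explicit powers of $\kappa$, regarding the $\tilde z_\alpha$ as fixed operators. If $S_i\in\PO_i$ for all $i$, then by Lemma~\ref{lem:P} every nested commutator that carries the power $\kappa^j$ lies in $\PO_j$.

The coefficient of $\kappa^0$ is $H_0-E_0$. For $1\le j\le n$ the coefficient of $\kappa^j$ is $-\iu[S_j,H_0]+L_j$. Here $L_j\in\PO_j$ is self-adjoint and involves only the $S_i$ and $\dot S_i$ with $i<j$. We may thus define recursively
\[
S_j=\I(L_j-\delta_{j2}K),\qquad D_j=\J(L_j-\delta_{j2}K).
\]
By Lemma~\ref{lem:I}(i), the coefficient of $\kappa^j$ becomes $\delta_{j2}K+D_j$, and $D_j$ commutes with $1\otimes\Pi$.

What remains of \eqref{eq:Taylor} defines $\U^*\mathcal R\,\U$. Hence $\mathcal R$ is a sum, with a number of terms depending only on $n$, of operators
\[
\int_{[0,1]}\eu^{\iu s\Sg}\,\kappa^jG\,\eu^{-\iu s\Sg}\,\di\pi(s),\qquad j>n,\quad G\in\PO_j,
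\]
where $\pi$ is a probability measure. By Lemma~\ref{lem:P}(ii), $\|\Sg\|_{\loc}\le C$ and $\|\kappa^jG\|_{\loc}\le C\kappa^{(n+1)/2}$. The bound on $[\mathcal R,B]$ follows from Lemma~\ref{lem:LR}(ii).

(ii) Lemma~\ref{lem:I}(i) gives $h_j=\omega_t(L_j)$, because $\omega_t(K)=0$. Since $L_1=H_1$ and $\omega_t(\bar F_a)=0$, we have $h_1=0$. Moreover $S_1=\sum_a\tilde y_a\otimes\I(F_a)$ and $-\iu[S_1,H_0]=D_1-H_1$. Therefore
\[
L_2=H_2-\iu[S_1,H_1]-\tfrac12[S_1,[S_1,H_0]]=H_2-\tfrac\iu2[S_1,H_1+D_1].
\]
The $\tilde y_a$ commute with each other, and the coefficients of $D_1$ commute with $\Pi$. Hence $\omega_t([S_1,D_1])=0$. The formula for $h_2$ now follows from Lemma~\ref{lem:I}(iv).

(iii) On $[0,t_1]$ the operator $\dot H_0$ is a scalar and each $H_j$ acts on the nuclei alone. Since $\I(1)=0$, we get $K=0$ there. By induction, $L_j=H_j$ and $S_j=0$ on $[0,t_1]$ for all $j$.
\end{proof}

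\subsection{Propagation of local moments}

\begin{lemma}\label{lem:mom}
\begin{enumerate}[label=(\roman*)]
\item If $|f^{(k)}(s)|\le b\la s\ra^p$ for $0\le k\le m$, with $p\in\N\cup\{0\}$, then $\M_m(f(z_\alpha)\psi)\le C_{m,p}\,b\,\M_{m+p}(\psi)$.
\item Let $G=\sum_{j\le n}c_jG_j$, where the $G_j\in\PO_j$ are self-adjoint and the $c_j$ are real with $|c_j|\le\kappa^{\max(j-2,0)}$. Let $\psi_s$ solve $\iu\partial_s\psi_s=G\psi_s$, with $G$ evaluated either at time $s$ or at a fixed time. Then $\M_m(\psi_s)\le\eu^{C_m|s|}\M_m(\psi_0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The commutator $[z_{\alpha'},f(z_\alpha)]$ is $\pm\iu f'(z_\alpha)$ if $z_{\alpha'}$ is conjugate to $z_\alpha$, and zero otherwise. Moving $f(z_\alpha)$ to the left through a monomial of degree $l\le m$ produces at most $2^l$ terms. Each is some $f^{(k)}(z_\alpha)$ times a monomial of degree at most $l$, up to a phase. Finally $\|f^{(k)}(z_\alpha)\phi\|\le C_p\,b\sum_{i\le p}\|z_\alpha^i\phi\|$ for every $\phi$.

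(ii) Uniformly in $\kappa$, part (i) applies to $\tilde z_\alpha$ with $p=1$. It applies to $\kappa\tilde z_\alpha$ and to $\theta'(\kappa^{1/2}z_\alpha)$ with $p=0$.

Consider a term of $G$ of degree $l$. Its commutator with $z_{\alpha}$ vanishes unless the term contains the truncation of the variable conjugate to $z_{\alpha}$. By \eqref{eq:coeff}, the norms of the coefficients of all such terms have a bounded sum. In the commutator, one truncated variable is replaced by $\pm\iu\theta'(\kappa^{1/2}\,\cdot\,)$ and $l-1$ of them remain. The prefactor is at most $\kappa^{\max(l-2,0)}$, so all but at most one of the remaining variables can be paired with a factor $\kappa$. Electronic coefficients commute with the $z$'s. Hence (i) gives
\[
\M_m([z_\alpha,G]\psi)\le C\,\M_{m+1}(\psi).
\]
For $z_{\ba}=z_{\alpha_1}\cdots z_{\alpha_l}$ we deduce
\[
\|[z_{\ba},G]\psi\|\le\sum_{i=1}^l\M_{i-1}\big([z_{\alpha_i},G]\,z_{\alpha_{i+1}}\cdots z_{\alpha_l}\psi\big)\le C\,\M_l(\psi).
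\]

For fixed $\Lambda$ and $\kappa$, part (i) shows that $G$ is bounded with respect to each norm $\M_m$. Thus $\psi_s$ is a differentiable curve in the Schwartz space. We have $\iu\partial_s(z_{\ba}\psi_s)=Gz_{\ba}\psi_s+[z_{\ba},G]\psi_s$, and $G$ is self-adjoint. For $s\geq0$ this gives $\M_m(\psi_s)\le\M_m(\psi_0)+C\int_0^s\M_m(\psi_{s'})\,\di s'$, and similarly for $s<0$. Gr\"onwall's lemma concludes.
\end{proof}

Both $\Sg$ and $h$ satisfy the hypothesis of (ii). For $h$ this relies on $h_1=0$, that is, on Newton's equation: a term $\kappa^{-1}h_1$ would not be admissible. Consequently, for every wave packet and every $m$,
\begin{equation}\label{eq:moments}
\M_m\big(\eu^{\iu s\Sg(t)}(\varphi_t\otimes\Omega(t))\big)\le C_m,\qquad s\in[0,1],\ t\in[0,T].
\end{equation}

\subsection{Comparison with the exact dynamics}\label{sec:pall}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Let $\phi_t=\varphi_t\otimes\Omega(t)$. We have $(H_0-E_0)\phi_t=0$ and $D_j\phi_t=(h_j\varphi_t)\otimes\Omega(t)$. Together with $\iu\dot\Omega=K\Omega$ and $h_1=0$, this gives
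\[
\iu\kappa^2\partial_t\phi_t=\Big(H_0-E_0+\kappa^2K+\sum_{j=1}^n\kappa^jD_j\Big)\phi_t .
\]
By \eqref{eq:normal}, the dressed packet therefore solves $\iu\kappa^2\partial_t\tilde\psi_t=(\Hc-\mathcal R)\tilde\psi_t$.

Let $\mathsf U(t,s)$ be the propagator of \eqref{eq:moving}, and put
\[
B_s=\mathsf U(t,s)^*A\,\mathsf U(t,s),\qquad \mathcal Y=\Hm-\Hc+\mathcal R .
\]
Since $\tilde\psi_s$ is a differentiable curve in the Schwartz space, we may differentiate $\mathsf U(t,s)\tilde\psi_s$ in $s$. We find
\begin{equation}\label{eq:Duhamel}
\la\tilde\psi_t,A\tilde\psi_t\ra-\la\psi_t,A\psi_t\ra=\frac\iu\eps\int_0^t\ell_s(B_s)\,\di s,
\end{equation}
where $\ell_s(B)=\la\tilde\psi_s,B\,\mathcal Y\tilde\psi_s\ra-\la\mathcal Y\tilde\psi_s,B\tilde\psi_s\ra$. We claim that
\begin{equation}\label{eq:ell}
|\ell_s(B)|\le C\kappa^{(n+1)/2}\,|X'|\,\|B\|\qquad\text{for } B\in\A_{X'} .
\end{equation}

The contribution of $\mathcal R$ obeys this bound by Proposition~\ref{prop:NEASS}(i). The difference $\Hm-\Hc$ is a sum of self-adjoint terms $R_Z$ of finite range, with boundedly many per site. They are of the forms
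\[
\Phi_Z(s,Q+\kappa y)-\sum_{j=0}^n\frac{\kappa^j}{j!}(\tilde y\cdot\partial)^j\Phi_Z(s,Q),\qquad
\kappa\,\omega_s(F_a)(\tilde y_a-y_a),\qquad \frac{\kappa^2}2(\eta_a^2-\tilde\eta_a^2),
\]
and of the first form with $V_x$ in place of $\Phi_Z$. A term with $Z\cap X'=\emptyset$ commutes with $B$ and does not contribute to $\ell_s(B)$.

Each $R_Z$ is a multiplication operator in the position or in the momentum representation. The Taylor remainder in the untruncated variables is bounded by $C\kappa^{n+1}\la y_Z\ra^{n+1}$. Truncating changes a polynomial only where some variable exceeds $\kappa^{-1/2}$ in modulus, and the indicator function of $|z_\alpha|>\kappa^{-1/2}$ is at most $\kappa^{n+1}|z_\alpha|^{2n+2}$. So $R_Z$ is bounded pointwise by $\kappa^{n+1}$ times a fixed polynomial in the variables in $Z$. By \eqref{eq:moments}, $\|R_Z\tilde\psi_s\|\le C\kappa^{n+1}$. This proves \eqref{eq:ell}.

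We now apply Lemma~\ref{lem:LR}(i) to \eqref{eq:Schr}, where the elapsed microscopic time is at most $T/\eps$. Recall that $\mathcal W_t$ preserves supports. With $r_0=\lceil cT/\eps\rceil$ we obtain $B^{(r)}\in\A_{X_r}$ such that
\[
\|B^{(r)}\|\le\|A\|,\qquad \|B_s-B^{(r)}\|\le C|X|\,\|A\|\,\eu^{r_0-r}.
\]
Write $B_s=B^{(r_0)}+\sum_{r\ge r_0}(B^{(r+1)}-B^{(r)})$, and use \eqref{eq:ell} together with $|X_r|\le C|X|\la r\ra^d$. This gives
\[
|\ell_s(B_s)|\le C\kappa^{(n+1)/2}\eps^{-d}\,|X|^2\|A\| .
\]
Hence \eqref{eq:Duhamel} is bounded by $C|X|^2\|A\|\,\eps^{(n+1)/4-d-1}$, and the exponent is at least $N$.
\end{proof}

\subsection{Classical motion and harmonic fluctuations}\label{sec:plead}

\begin{proof}[Proof of Theorem~\ref{thm:lead}]
(i) Apply Theorem~\ref{thm:all} to the spectral projection of $z_\alpha$ onto $\{|z_\alpha|>\rho\}$. In the state $\tilde\psi_t$, use Chebyshev's inequality and \eqref{eq:moments}.

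(ii) We first remove the dressing. Let $A\in\A_X$ and $\phi^s=\eu^{\iu s\Sg}(\varphi_t\otimes\Omega(t))$, so that $\partial_s\la\phi^s,A\phi^s\ra=\iu\la\phi^s,[A,\Sg]\phi^s\ra$. Decompose each $S_j$ as in Lemma~\ref{lem:P}(ii). Only the terms $Y$ with $Z_Y\cap X\neq\emptyset$ contribute. By Lemma~\ref{lem:mom}(i) and \eqref{eq:moments}, each of them contributes at most
\[
\kappa^j\|A\|\big(\|Y\phi^s\|+\|Y^*\phi^s\|\big)\le C\kappa\,\|A\|\,\|O_Y\| .
\]
Therefore
\begin{equation}\label{eq:undress}
\big|\la\tilde\psi_t,A\tilde\psi_t\ra-\la\varphi_t\otimes\Omega(t),A\,\varphi_t\otimes\Omega(t)\ra\big|\le C\kappa\,|X|\,\|A\| .
\end{equation}
In view of Theorem~\ref{thm:all}, it remains to compare $\la\varphi_t,\eu^{\iu\xi\cdot z}\varphi_t\ra$ with its harmonic approximation.

Write \eqref{eq:lin} as $\dot z=\mathsf L(t)z$. By Lemma~\ref{lem:I}(iv), $\mathsf L(t)$ is uniformly bounded on $\ell^\infty$, and so is the flow $\mathsf T(t,s)$ that it generates. Define $r_\alpha=\iu[h,z_\alpha]-(\mathsf Lz)_\alpha$. We claim that, for some $p$ depending only on $n$,
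\begin{equation}\label{eq:r}
\|r_\alpha\psi\|\le C\kappa\,\M_p(\psi).
\end{equation}
The terms $\kappa^{j-2}h_j$ with $j\ge3$ satisfy this bound by \eqref{eq:coeff} and Lemma~\ref{lem:mom}(i). For $h_2$ we have
\[
\iu[h_2,y_a]=\theta'(\kappa^{1/2}\eta_a)\,\tilde\eta_a,\qquad
\iu[h_2,\eta_a]=-\theta'(\kappa^{1/2}y_a)\sum_b\mathsf C_{ab}\,\tilde y_b .
\]
The functions $1-\theta'(\kappa^{1/2}s)$ and $s-\kappa^{-1/2}\theta(\kappa^{1/2}s)$ vanish for $|s|\le\kappa^{-1/2}$. They are thus bounded by $C\kappa|s|^2$ and $C\kappa|s|^3$ respectively, and \eqref{eq:r} follows.

Let $\mathsf V(t)$ be the propagator of $h$ and $z_\alpha(t)=\mathsf V(t)^*z_\alpha\mathsf V(t)$. On Schwartz functions,
\[
z(t)-\mathsf T(t)z=\int_0^t\mathsf T(t,s)\,\mathsf V(s)^*r(s)\mathsf V(s)\,\di s .
\]
Put $Z_1=\xi\cdot z(t)$ and $Z_0=\xi\cdot\mathsf T(t)z$. By \eqref{eq:r} and Lemma~\ref{lem:mom}(ii),
\[
\|(Z_1-Z_0)\psi\|\le C\kappa\|\xi\|_{\ell^1}\M_p(\psi).
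\]
For $s\in[0,1]$, conjugation by $\eu^{\iu sZ_0}$ shifts each $z_\alpha$ by a number of modulus at most $C\|\xi\|_{\ell^1}$. Hence $\M_p(\eu^{\iu sZ_0}\varphi)\le C(1+\|\xi\|_{\ell^1})^p$, and
\[
\|(\eu^{\iu Z_1}-\eu^{\iu Z_0})\varphi\|\le\int_0^1\|(Z_1-Z_0)\eu^{\iu sZ_0}\varphi\|\,\di s\le C\kappa\,(1+\|\xi\|_{\ell^1})^{p+1}.
\]
Since $\la\varphi_t,\eu^{\iu\xi\cdot z}\varphi_t\ra=\la\varphi,\eu^{\iu Z_1}\varphi\ra$, the proof is complete.
\end{proof}

\subsection{The excess energy}

Let $N_0=H_0-E_0\ge0$. Stability of the gap enters through two operator inequalities.

\begin{lemma}\label{lem:form}
Let Assumptions~\ref{ass} and~\ref{ass:stable} hold.
\begin{enumerate}[label=(\roman*)]
\item Let $B_a\in\mathfrak g$ satisfy $\omega_t(B_a)=0$ and $\|B_a\|_{x_a,m}\le C_m$ for all $a$ and $m$. Then, for all real numbers $c_a$,
\[
\sum_ac_aB_a\le\tfrac12N_0+C\sum_ac_a^2 .
\]
\item $\J(\dot H_0)-\dot E_0\le CN_0$.
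\end{enumerate}
\end{lemma}

\begin{proof}
(i) Fix a small $c_0>0$. The terms with $|c_a|>c_0$ have total norm at most $Cc_0^{-1}\sum_ac_a^2$. We may therefore assume $|c_a|\le c_0$ for all $a$. Let $B=2\sum_ac_aB_a$. If $c_0$ is small enough, $N_s=N_0-sB$ has for $s\in[0,1]$ a simple lowest eigenvalue $\lambda(s)$ with gap $g/2$. Clearly $\lambda(0)=\lambda'(0)=0$. In an eigenbasis of $N_s$ with excitation energies $\lambda_k\ge g/2$,
\[
-\lambda''(s)=2\sum_{k\ge1}\frac{|B_{0k}|^2}{\lambda_k}\le\frac{8}{g^2}\sum_{k\geq1}\lambda_k|B_{0k}|^2\le\frac4{g^2}\,\|[B,[N_s,B]]\| .
\]
By \eqref{eq:der} and Lemma~\ref{lem:norms}, $\|[B_a,[N_s,B_b]]\|\le C\la x_a-x_b\ra^{-d-1}$. The right-hand side is thus at most $C\sum_ac_a^2$, by Schur's test. Hence $N_0-B\ge\lambda(1)\ge-C\sum_ac_a^2$.

(ii) Let $D=\J(\dot H_0)-\dot E_0$. Then $D\Omega=0$ by Lemma~\ref{lem:I}(i), so $0$ is an eigenvalue of $N_0-\mu D$ for every $\mu$. Up to a scalar, $D$ is a perturbation of the type allowed in Assumption~\ref{ass:stable}. For $0\le\mu\le\mu_0$ the lowest eigenvalue of $N_0-\mu D$ is therefore either $0$ or at most $-g/2$. It is continuous in $\mu$ and vanishes at $\mu=0$, so it vanishes throughout. Thus $\mu_0D\le N_0$.
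\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
We work in the moving frame, write $\la\cdot\ra$ for expectations in $\psi_t$, and set $u=\kappa y$ and $v=\kappa\eta$. Then $|\Lambda|\,e=\la N_0+|u|^2+|v|^2\ra$. We write $O(|u|^2)$ for a matrix-valued function of $u$ with norm at most $C|u|^2$. The $u_a$ commute with each other and with the electronic operators, so Lemma~\ref{lem:form}(i) holds with $c_a=\pm u_a$.

By $(\mathrm H_1)$ and Taylor's formula,
\[
\Hm=N_0+\tfrac12|v|^2+\sum_au_a\bar F_a+O(|u|^2).
\]
Hence there is $C_1$ such that
\[
\tfrac12N_0+\tfrac12|v|^2-C_1|u|^2\le\Hm\le\tfrac32N_0+\tfrac12|v|^2+C_1|u|^2 .
\]
Choose $C_2$ with $\|K\|+\|\dot K\|\le(C_2-1)|\Lambda|$, and define
\[
\mathcal G(t)=\big\la\Hm+(C_1+1)|u|^2-\eps K\big\ra+C_2\,\eps|\Lambda| .
\]
Then $\mathcal G$ is bounded above and below by positive multiples of $|\Lambda|(e+\eps)$. The term $\eps K$ is there to cancel the off-diagonal part of $\dot H_0$.

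We have $\partial_t\la|u|^2\ra=\la u\cdot v+v\cdot u\ra\le\la|u|^2+|v|^2\ra$, and
\[
\partial_t\la\Hm-\eps K\ra=\big\la\partial_t\Hm-\iu[\Hm,K]\big\ra-\eps\la\dot K\ra .
\]
We expand both operators on the right to first order in $u$. By Lemma~\ref{lem:I}(i), $\iu[H_0,K]=\dot H_0-\J(\dot H_0)$. The Taylor remainder of $\Hm$ is a sum of terms of finite range and of norm at most $C|u_Z|^2$. By \eqref{eq:der}, its commutator with $K$ is again $O(|u|^2)$. Therefore
\[
\partial_t\Hm-\iu[\Hm,K]=\J(\dot H_0)-\dot E_0+\sum_au_aB_a+O(|u|^2),\qquad B_a=\partial_t\bar F_a+\iu[K,\bar F_a].
\]
The operators $B_a$ belong to $\mathfrak g$, because both choices of $\mathfrak g$ are invariant under $\iu[\cdot,\cdot]$ and $\I$. They are bounded in every norm $\|\cdot\|_{x_a,m}$. By Lemma~\ref{lem:I}(ii), $\omega_t(B_a)=\partial_t\,\omega_t(\bar F_a)=0$. Lemma~\ref{lem:form} now gives
\[
\partial_t\Hm-\iu[\Hm,K]\le C(N_0+|u|^2).
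\]
Altogether $\dot{\mathcal G}\le C\mathcal G$, which proves the first claim.

For the second, let $\delta_x=\la O_x\ra-\omega_t(O_x)$. Apply Lemma~\ref{lem:form}(i) to the operators $O_x-\omega_t(O_x)$, with $c_x=\delta_x/(2C)$ and $C$ the constant of that lemma. Taking expectations yields $\sum_x\delta_x^2\le2C\la N_0\ra\le2C|\Lambda|\,e(t)$.
\end{proof}

\appendix

\section{Stability of the gap for non-interacting electrons}\label{app}

Suppose that all $\Phi_Z$ and $V_x$ are of the form $\di\Gamma(b)+c$, and let $\mathfrak g$ be the space of such operators. We show that Assumption~\ref{ass} implies Assumption~\ref{ass:stable}.

Write $H_0(t)=\di\Gamma(b_0)+c_0$. On Fock space, this operator has a simple lowest eigenvalue with gap at least $g$ if and only if $b_0$ has no spectrum in $(-g,g)$. Let $B_x=\di\Gamma(b_x)+c_x$, and let $\mathsf a_i$ annihilate an electron in an orbital $i$ at the site $x_i$. Then
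\[
(b_x)_{ij}=\{\mathsf a_i,[B_x,\mathsf a_j^*]\}.
\]
The right-hand side vanishes if $B_x$ is replaced by an element of $\Ael_X$ with $\{x_i,x_j\}\not\subset X$. Hence
\[
|(b_x)_{ij}|\le C\,\big\la|x-x_i|+|x-x_j|\big\ra^{-m}\,\|B_x\|_{x,m}.
\]
With $m=2d+1$, Schur's test bounds $\|\sum_xb_x\|$ independently of $\Lambda$. So there is $\mu_0>0$ such that $b_0+\mu\sum_xb_x$ has no spectrum in $(-g/2,g/2)$ for $|\mu|\le\mu_0$, as required.

\end{document}
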